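\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\s}{\mathbf s}
\newcommand{\m}{\mathbf m}
\newcommand{\ttt}{\mathbf t}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prs}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\lead}{lt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Leading terms and $p$-parts]{Leading terms and the $p$-parts of
quadratic Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
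Let $\Phi$ be a simply-laced root system. The twisted quadratic Weyl
group multiple Dirichlet series of type $\Phi$ are assembled from
rational functions, their $p$-parts, defined by averaging over the
Weyl group. Chinta, Friedberg and Gunnells found the denominator of
such a function, showed that its numerator is supported in a
permutahedron, computed the coefficients at the vertices, and proved a
uniqueness theorem. We give short, self-contained proofs of these
results. The last three come from a single lemma on leading terms, and
the braid relations needed to define the average come from the
factorization of one cubic. We also prove the continuation and
functional equations of the global series, after correcting its
definition over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a simply-laced root system of rank $r$ with Weyl group
$W$. A \emph{quadratic Weyl group multiple Dirichlet series} of type
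$\Phi$ is a Dirichlet series in $r$ variables, built from quadratic
characters, which continues meromorphically to $\C^r$ and has $W$ as a
group of functional equations. It has no Euler product, but twisted
multiplicativity reduces it to one generating function for each prime
$p$, the \emph{$p$-part}. Brubaker, Bump and Friedberg \cite{BBF}
prescribe certain coefficients of the $p$-part, the \emph{stable} ones,
as products of Gauss sums. Chinta and Gunnells \cite{CG1} obtain the
whole $p$-part as an average over $W$. The second construction was
extended to twisted series, and compared with the first, by Chinta,
Friedberg and Gunnells \cite{CFG}. Our purpose is to give a simpler
proof of their results.

To state them, let $\alpha_1,\dots,\alpha_r$ be the simple roots,
$\varpi_1,\dots,\varpi_r$ the fundamental weights, and
$\rho=\sum\varpi_i$. Normalize the inner product by
$\ip\alpha\alpha=2$ for $\alpha\in\Phi$. If $\lambda=\sum k_i\alpha_i$,
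put $d(\lambda)=\sum k_i$ and $\x^\lambda=\prod x_i^{k_i}$. A
\emph{twisting parameter} is a tuple $\ell=(l_1,\dots,l_r)$ of
nonnegative integers, or equivalently a regular dominant weight
$\theta=\sum(l_i+1)\varpi_i$. Let $q>1$ be the norm of $p$. The average
$f(\x;\ell)$, defined in \eqref{eq:f} below, is a rational function
invariant under an action $|_\ell$ of $W$. Write
\[
f(\x;\ell)=\frac{N(\x;\ell)}{D(\x)},\qquad
D(\x)=\prod_{\alpha>0}\bigl(1-q^{d(\alpha)-1}\x^{2\alpha}\bigr).
\]
The main results of \cite{CFG}, namely Theorems 2.4, 3.2, 4.2, 5.7 and
Corollary~5.8 there, are the following.
\begin{itemize}
\item The numerator $N(\x;\ell)$ is a polynomial, supported in the
convex hull $\Pi_\theta$ of the points $\theta-w\theta$, $w\in W$
(Theorems \ref{thm:den} and \ref{thm:support}).
\item Its coefficients at the vertices of $\Pi_\theta$ are the products
of Gauss sums prescribed in \cite{BBF} (Theorem \ref{thm:stable}).
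\item If $\theta$ is the only regular dominant weight of the
representation $V_\theta$ of highest weight $\theta$, and in particular
if $\ell=0$, then $f(\x;\ell)$ is determined by its invariance, its
denominator and its constant term (Corollary \ref{cor:unique}).
\end{itemize}
We prove them for all $\Phi$ and $\ell$. We also prove the global
theorem \cite[Theorem 6.2]{CFG}, whose proof is omitted there. As
printed, that theorem needs corrections to the definition of the
series; see Remark \ref{rem:corr}.

Let us recall the known proofs. That $|_\ell$ is an action was checked
by computation in \cite{CG1,CG2}. It can also be derived from
metaplectic groups \cite{McN} or from induced modules of affine Hecke
algebras \cite{SSV}. In \cite{CFG} the invariance of $f$ is converted
into recurrences for the coefficients of $N$. These feed three separate
inductions: over the inequalities defining $\Pi_\theta$, over its
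vertices, and over a poset of $W$-orbits. Friedlander \cite{Fr} carried
this method over to all root systems and Gauss sums of any order, and
found a basis for the solutions of the recurrences. The quadratic case
is reviewed in \cite[\S3]{DIPP}. Recently Popa and Walsh \cite{PW}
shortened the uniqueness proof, using recurrences for the Taylor
coefficients of $f$ and induction on the height. There is also a formula
for $N$ in terms of Demazure--Lusztig operators \cite{CGP}. Most of
these papers work in greater generality than we do.

Our proof needs no recurrences, no description of the faces of
$\Pi_\theta$, and no Hecke algebra. After a change of variables, a
simple reflection acts as the ordinary reflection followed by
multiplication by $-1$ or by $(u-z)/(1-uz)$, according to a parity.
Both multipliers are finite and nonzero at $z=0$ and $z=\infty$, so the
action takes leading terms to leading terms. This one fact gives the
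support, the stable coefficients and uniqueness.

Several ingredients are borrowed. Absorbing the twist into the weight
lattice is standard \cite{McN,CGP,SSV}. Leading terms are the classical
tool for Weyl characters and Hall--Littlewood polynomials \cite{Mac}.
The vector $v(y)$ in Lemma \ref{lem:braid} is modelled on the
one-particle Bethe vector of the six-vertex model \cite{Bax}; the link
between this action and solvable lattice models is developed in
\cite{BBB}. The global argument follows the plan of \cite{DGH,CG1},
except that we continue along just one reduced word for the longest
element of $W$.

In Section 2 we construct the action and find the denominator. Section
3 contains the lemma on leading terms and the support theorem. Sections
4 and 5 read off the stable coefficients and uniqueness. Section 6
treats the global series.

\section{The action and the denominator}

We begin with the definitions of \cite{CFG}. Write $i\sim j$ for
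adjacent nodes of the Dynkin diagram. The substitution
$\x\mapsto\sigma_i\x$ replaces $x_i$ by $1/(qx_i)$, and $x_j$ by
$\sqrt q\,x_ix_j$ for $j\sim i$. The substitution
$\x\mapsto\epsilon_i\x$ replaces $x_j$ by $-x_j$ for $j\sim i$. For
$g\in\C(\x)$ put
$g^\pm(\x)=\frac12\bigl(g(\x)\pm(-1)^{l_i}g(\epsilon_i\x)\bigr)$ and
\begin{equation}\label{eq:CG}
(g|_\ell\sigma_i)(\x)=(\sqrt q\,x_i)^{l_i}
\left(-\frac{1-qx_i}{qx_i(1-x_i)}\,g^+(\sigma_i\x)
+\frac{g^-(\sigma_i\x)}{\sqrt q\,x_i}\right).
\end{equation}
We shall see that this extends to a right action of $W$. Then
\begin{equation}\label{eq:f}
f(\x;\ell)=\sum_{w\in W}\frac{(1|_\ell w)(\x)}{\Delta(w\x)},\qquad
\Delta(\x)=\prod_{\alpha>0}\bigl(1-q^{d(\alpha)}\x^{2\alpha}\bigr).
\end{equation}

Let $P$ be the weight lattice, $R=\C[P]$ its group ring with basis
$e^\mu$, and $F$ the fraction field of $R$. Put $u=q^{-1/2}$,
$z_\alpha=e^{-\alpha}$ and $z_i=z_{\alpha_i}$, and embed $\C(\x)$ in $F$
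by $x_i=uz_i$. The two substitutions extend to the automorphisms
$\sigma_ie^\mu=e^{\sigma_i\mu}$ and
$\epsilon_ie^\mu=(-1)^{\ip\mu{\alpha_i}}e^\mu$ of $F$. Moreover
\[
\Delta=\prod_{\alpha>0}(1-z_\alpha^2),\qquad
\frac\Delta D=\prod_{\alpha>0}\pi_\alpha,\quad\text{where}\quad
\pi_\alpha=\frac{1-z_\alpha^2}{1-u^2z_\alpha^2}.
\]
Define a $\C$-linear operator $S_i$ on $F$ by
\begin{equation}\label{eq:S}
S_ig=\begin{cases}
-\sigma_ig&\text{if }\epsilon_ig=g,\\
b(z_i)\,\sigma_ig&\text{if }\epsilon_ig=-g,
\end{cases}
\qquad b(z)=\frac{u-z}{1-uz}.
\end{equation}
Clearly
\begin{equation}\label{eq:semi}
S_i(ag)=\sigma_i(a)\,S_ig\qquad\text{if }\epsilon_ia=a.
\end{equation}
This applies for every $i$ when $a$ is a function of the $z_\alpha^2$.

The coefficients of $g^+$ and $g^-$ in \eqref{eq:CG} are
$-b(z_i)z_i^{l_i-1}$ and $z_i^{l_i-1}$. Also
$\sigma_i(e^\theta\Delta)=-z_i^{l_i-1}e^\theta\Delta$, and $\epsilon_i$
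acts on $e^\theta\Delta g^\pm$ by $\mp1$. Hence
\begin{equation}\label{eq:conj}
e^\theta\Delta\cdot(g|_\ell\sigma_i)=S_i(e^\theta\Delta g).
\end{equation}
So the following lemma shows that every $|_\ell$ is an action.

\begin{lemma}\label{lem:braid}
The map $\sigma_i\mapsto S_i$ extends to an action $w\mapsto S_w$ of
$W$ on $F$.
\end{lemma}

\begin{proof}
Since $S_i$ commutes with $\epsilon_i$ and $b(z)b(1/z)=1$, we have
$S_i^2=1$. If $i\ne j$ are not adjacent, then each of
$\sigma_i,\epsilon_i,b(z_i)$ commutes with each of
$\sigma_j,\epsilon_j,b(z_j)$, so $S_iS_j=S_jS_i$.

Let $i\sim j$, and let $K$ be the fixed field of $\epsilon_i$ and
$\epsilon_j$. It is stable under $\sigma_i$ and $\sigma_j$, so
$T=(S_iS_j)^3$ is $K$-linear by \eqref{eq:semi}. Put
$X_1=e^{\varpi_i}$, $X_2=z_iX_1$, $X_3=z_jX_2$. Then $\sigma_i$ and
$\sigma_j$ permute the $X_k$ by the transpositions $(12)$ and $(23)$.
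The pair $(\epsilon_i,\epsilon_j)$ acts on them by the signs $(-,+)$,
$(-,-)$, $(+,-)$, so $1,X_1,X_2,X_3$ is a $K$-basis of $F$.

For $y\in\C$ let $A_k=X_k^2-uy$ and $B_k=y-uX_k^2$, which lie in $K$,
and put
\[
v(y)=X_1A_2A_3+B_1X_2A_3+B_1B_2X_3.
\]
The factorization
$X_kA_{k+1}+B_kX_{k+1}=(X_{k+1}-uX_k)(X_kX_{k+1}+y)$ gives
\begin{align*}
v(y)&=(X_2-uX_1)\cdot(X_1X_2+y)A_3+B_1B_2X_3\\
&=(X_3-uX_2)\cdot(X_2X_3+y)B_1+X_1A_2A_3.
\end{align*}
By \eqref{eq:S}, $S_i$ negates both $X_2-uX_1$ and $1$. Their
coefficients in the first line are fixed by $\sigma_i$ and
$\epsilon_i$, so $S_iv(y)=-v(y)$. The second line gives
$S_jv(y)=-v(y)$ in the same way. Thus $T$ fixes $1$ and every $v(y)$.

It remains to see that the $v(y)$ span $KX_1+KX_2+KX_3$. A $K$-linear
form vanishing on them gives an identity
$c_1A_2A_3+c_2B_1A_3+c_3B_1B_2=0$ in $K[y]$. Setting $y=uX_1^2$ gives
$c_1=0$, and setting $y=X_3^2/u$ gives $c_3=0$. Then $c_2=0$ as well.
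\end{proof}

By \eqref{eq:conj} and \eqref{eq:semi}, the term indexed by $w$ in
\eqref{eq:f} is $(e^\theta\Delta)^{-1}S_{w^{-1}}e^\theta$. Therefore $f$
is invariant under $|_\ell$, and
\begin{equation}\label{eq:G}
G_\theta:=e^\theta N(\x;\ell)=\frac D\Delta\sum_{w\in W}S_we^\theta .
\end{equation}

Let $l(w)$ denote the length of $w$, and let $\Phi(w)$ be the set of
positive roots that $w$ makes negative. Recall \cite[Ch.~1]{Hum} that
\begin{equation}\label{eq:inv}
\Phi(\sigma_iw)=\Phi(w)\sqcup\{w^{-1}\alpha_i\}
\qquad\text{if }l(\sigma_iw)>l(w).
\end{equation}

\begin{theorem}\label{thm:den}
$G_\theta$ lies in $R$.
\end{theorem}

\begin{proof}
For $\beta\in\Phi^+$ let $R_\beta$ be obtained from $R$ by inverting
all $1-cz_\alpha^2$ with $c\in\C$ and
$\alpha\in\Phi\setminus\{\pm\beta\}$. The ring $R$ is factorial.
Binomials of this form attached to nonproportional roots are coprime,
as their common zeros have codimension two. Hence
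$\bigcap_\beta R_\beta=R$. Since $\pi_\alpha$ is a unit of $R_\beta$ for
positive $\alpha\ne\beta$, it suffices to show that
$h=\sum_wS_we^\theta$ lies in $\pi_\beta R_\beta$ for each $\beta$.

If $\beta\neq\alpha_i$, then $S_iR_\beta\subset R_{\sigma_i\beta}$ by
\eqref{eq:S}. By \eqref{eq:inv}, a positive root outside $\Phi(w)$
stays positive as the letters of a reduced word for $w$ are applied to
it. So
\begin{equation}\label{eq:move}
S_wR_\beta\subset R_{w\beta}\qquad\text{if $\beta>0$ and $w\beta>0$}.
\end{equation}
Pairing $w$ with $\sigma_iw$, we get $h=(1+S_i)g$ with
$g=\sum_{w^{-1}\alpha_i>0}S_we^\theta$, and $g\in R_{\alpha_i}$ by
\eqref{eq:move}. With $n=\ip\mu{\alpha_i}$ we have
\[
(1+S_i)e^\mu=e^\mu\cdot\begin{cases}
1-z_i^n&\text{if $n$ is even},\\[3pt]
\dfrac{(1-z_i^{n+1})-uz_i(1-z_i^{n-1})}{1-uz_i}&\text{if $n$ is odd},
\end{cases}
\]
which lies in $\pi_{\alpha_i}R$. We may take the denominator of $g$ to
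be a $\sigma_i$-invariant product of the inverted binomials, and it then
commutes with $S_i$. Thus $h\in\pi_{\alpha_i}R_{\alpha_i}$. Any positive
root has the form $\beta=w\alpha_i$, and then
$h=S_wh\in\pi_\beta R_\beta$ by \eqref{eq:semi} and \eqref{eq:move}.
\end{proof}

\section{Leading terms and the support}

This section is devoted to the following theorem. Its proof also
supplies everything needed in Sections 4 and 5.

\begin{theorem}\label{thm:support}
$N(\x;\ell)=\sum a_\lambda\x^\lambda$ is a polynomial with $a_0=1$, and
$a_\lambda=0$ unless $\lambda\in\Pi_\theta$.
\end{theorem}

Call $\xi\in P\otimes\R$ \emph{generic} if $\mu\mapsto\ip\xi\mu$ is
injective on $P$. Such vectors are dense, and each of them orders $P$.
For nonzero $g\in R$ let $\lead_\xi g$ be the term $ce^\mu$ of $g$ with
$\ip\xi\mu$ largest. This is multiplicative in $g$, so it extends to
$F^\times$. We have
\begin{equation}\label{eq:equiv}
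\lead_{w\xi}(wg)=w\lead_\xi g,\qquad
\lead_\xi(\epsilon_ig)=\epsilon_i\lead_\xi g.
\end{equation}
If finitely many elements of $F^\times$ have distinct leading
exponents, then the largest of their leading terms is the leading term
of their sum, as one sees by clearing denominators.

\begin{lemma}\label{lem:lead}
Let $\xi$ be generic, $g\in F^\times$, and $\lead_\xi g=ce^\mu$. Then
\[
\lead_{\sigma_i\xi}(S_ig)=ce^{\sigma_i\mu}\cdot\begin{cases}
-1&\text{if $\ip\mu{\alpha_i}$ is even},\\
u^{-1}&\text{if $\ip\mu{\alpha_i}$ is odd and $\ip\xi{\alpha_i}>0$},\\
u&\text{if $\ip\mu{\alpha_i}$ is odd and $\ip\xi{\alpha_i}<0$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $\epsilon_ig=\pm g$, the sign is $(-1)^{\ip\mu{\alpha_i}}$ by
\eqref{eq:equiv}. The claim then follows from \eqref{eq:S}, because
$\lead_{\sigma_i\xi}b(z_i)$ is $b(\infty)=u^{-1}$ for
$\ip\xi{\alpha_i}>0$ and $b(0)=u$ otherwise. Any other $g$ is a sum of
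two such eigenvectors. Their leading exponents have opposite parity,
and so are distinct. Since $\ip{\sigma_i\xi}{\sigma_i\mu}=\ip\xi\mu$,
the same summand leads before and after we apply $S_i$.
\end{proof}

Let $\cN$ be the space of $G\in R$ such that $G\Delta/D$ is fixed by
every $S_w$. It contains $G_\theta$ by Theorem \ref{thm:den}. Put
$\kappa(n)=u$ for odd $n$, and $\kappa(n)=-u^2$ for even $n$.

\begin{proposition}\label{prop:key}
Let $\xi$ be generic and dominant.
\begin{enumerate}
\item[(a)] $\lead_\xi G_\theta=e^\theta$.
\item[(b)] If $G\in\cN$ is nonzero and $\lead_\xi G=ce^\mu$, then for
all $w\in W$
\[
\lead_{w\xi}G=ce^{w\mu}\prod_{\alpha\in\Phi(w)}\kappa(\ip\mu\alpha).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\alpha>0$, the term $\lead_{w\xi}\pi_\alpha$ is $u^{-2}$ if
$w^{-1}\alpha<0$ and is $1$ otherwise. Hence
$\lead_{w\xi}(D/\Delta)=u^{2l(w)}$.

(a) By Lemma \ref{lem:lead}, $S_we^\theta$ has leading exponent
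$w\theta$ for every generic vector. These exponents are distinct, and
$\theta$ is the largest for $\xi$. Now use \eqref{eq:G}.

(b) Suppose the formula holds for $w$, and $l(\sigma_iw)>l(w)$. Then
$\ip{w\xi}{\alpha_i}>0$. Apply Lemma \ref{lem:lead} to $w\xi$ and the
$S_i$-invariant function $G\Delta/D$. Taking into account the extra
factor $u^2$ from $D/\Delta$, we get
\[
\lead_{\sigma_iw\xi}G
=\kappa(\ip\mu{w^{-1}\alpha_i})\,\sigma_i\lead_{w\xi}G.
\]
By \eqref{eq:inv} this is the formula for $\sigma_iw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $e^\nu$ occur in $G_\theta$. Every generic vector has the form
$w\xi$ with $\xi$ dominant, and $\ip{w\xi}\nu\le\ip{w\xi}{w\theta}$ by
Proposition \ref{prop:key}. By density, no hyperplane strictly separates
$\nu$ from $W\theta$, so $\theta-\nu\in\Pi_\theta$. Thus
$N=e^{-\theta}G_\theta\in R\cap\C(\x)$ is a Laurent polynomial in $\x$
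supported in $\Pi_\theta$. It is a polynomial because each
$\theta-w\theta$ is a nonnegative combination of simple roots. Finally
$a_0=1$ by Proposition \ref{prop:key}(a).
\end{proof}

\section{The stable coefficients}

We now compare the coefficients at the vertices with those of
\cite{BBF}. In the normalization of \cite[\S4]{CFG}, the quadratic Gauss
sum $g_1(p^{n-1},p^n)$ equals $q^{n-1/2}$ for odd $n$ and $-q^{n-1}$ for
even $n$. That is, it equals $q^n\kappa(n)$.

\begin{theorem}\label{thm:stable}
Let $\lambda=\theta-w\theta$, and put $n_\alpha=\ip\theta\alpha$. Then
\[
a_\lambda=\prod_{\alpha\in\Phi(w)}
g_1(p^{n_\alpha-1},p^{n_\alpha})\big/q^{n_\alpha/2}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, the coefficient of $e^{w\theta}$ in
$G_\theta$ is $\prod_{\alpha\in\Phi(w)}\kappa(n_\alpha)$. We have
$e^{w\theta-\theta}=q^{d(\lambda)/2}\x^\lambda$, and
\[
d(\lambda)=\ip\rho{\theta-w\theta}=\ip{\rho-w^{-1}\rho}\theta
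=\sum_{\alpha\in\Phi(w)}n_\alpha.\qedhere
\]
\end{proof}

\begin{example}\label{ex:A2}
For $\Phi=A_2$ and $\ell=(1,0)$, the roots $\alpha_1$, $\alpha_2$,
$\alpha_1+\alpha_2$ contribute the factors $-1$, $1$, $q$. Their
products over the six sets $\Phi(w)$ are the first six coefficients of
\[
N=1-x_1^2+x_2-qx_1^2x_2^3+qx_1^3x_2-qx_1^3x_2^3+(q-1)x_1^2x_2,
\]
the polynomial listed in \cite[Example 2.6]{CFG}.
\end{example}

\section{The unstable coefficients}

Next we ask how far invariance determines the other coefficients. It
costs nothing more to find all the solutions. The answer was predicted
in \cite[Remark 5.10]{CFG} and first proved in \cite{Fr}. Write
$\mu\le\theta$ if $\theta-\mu$ is a sum of simple roots. The dominant
weights of $V_\theta$ are exactly the dominant $\mu\le\theta$.

\begin{theorem}\label{thm:basis}
The space of polynomials $N'(\x)$ for which $N'/D$ is invariant under
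$|_\ell$ has as a basis the $e^{-\theta}G_\mu$, where $\mu$ runs over the
regular dominant weights of $V_\theta$.
\end{theorem}

\begin{proof}
By \eqref{eq:conj}, multiplication by $e^\theta$ identifies this space
with the space of $G\in\cN$ all of whose exponents are $\le\theta$. The
$G_\mu$ lie in it by Theorem \ref{thm:support}. They are independent
because their leading exponents differ.

Let $G\neq0$ lie in this space. Fix a generic dominant $\xi$, and write
$\lead_\xi G=ce^\mu$. By Proposition \ref{prop:key}(b), the coefficient
of $e^{\sigma_i\mu}$ in $G$ is $c\,\kappa(\ip\mu{\alpha_i})$, which is
neither $0$ nor $c$. So $\sigma_i\mu$ is an exponent of $G$ different
from $\mu$. Hence $\ip\xi{\sigma_i\mu}<\ip\xi\mu$, that is,
$\ip\mu{\alpha_i}>0$. Thus $\mu$ is regular dominant. Now $G-cG_\mu$ is
zero or has a smaller leading exponent. As only finitely many dominant
weights are $\le\theta$, repeating this step expresses $G$ in terms of
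the $G_\mu$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\theta$ is the only regular dominant weight of $V_\theta$, then
$N(\x;\ell)$ is the only polynomial $N'$ with constant term $1$ such
that $N'/D$ is invariant under $|_\ell$. The hypothesis holds for
$\ell=0$.
\end{corollary}

\begin{proof}
The first claim is immediate. If $\mu\le\rho$ is regular dominant, then
$\mu-\rho$ is dominant and $\rho-\mu$ is a sum of simple roots. So
$\ip{\mu-\rho}{\rho-\mu}\ge0$, which forces $\mu=\rho$.
\end{proof}

\section{The global series}

Finally we assemble the $p$-parts into a Dirichlet series over $\Q$.
In this section all primes and summation variables are odd and
positive, and $L(s,\chi)$ omits the Euler factor at $2$. Put
\[
[a,m]=\prod_{p\ne p'}\prs{p}{p'}^{v_p(a)v_{p'}(m)}.
\]
This sign is multiplicative in each argument, and it is the Jacobi
symbol when $a$ and $m$ are coprime. The Dynkin diagram is a forest, so
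we may colour its nodes white and black with adjacent nodes coloured
differently. Number the white nodes first. Let $[a,m]_i$ be $[a,m]$ if
$i$ is black and $[m,a]$ if $i$ is white.

Fix odd positive integers $\ttt=(t_1,\dots,t_r)$, and let
$\ell_p=(v_p(t_i))_i$. For $\m=(m_1,\dots,m_r)$ let
$\lambda_p=\sum v_p(m_i)\alpha_i$. Write $a_\lambda(p)$ for the
coefficients of $N(\x;\ell_p)$ with $q=p$. The twisted multiplicative
function of \cite[Definition 6.1]{CFG} is
\[
H(\m;\ttt)=\prod_{i\sim j,\ i<j}[m_i,m_j]\ \prod_pa_{\lambda_p}(p).
\]
Let $\Psi=(\psi_1,\dots,\psi_r)$ be Dirichlet characters of $2$-power
modulus, and put $\Psi(\m)=\prod\psi_j(m_j)$. For
$\alpha=\sum k_j\alpha_j$ put $\Psi^\alpha=\prod\psi_j^{k_j}$ and
$\alpha(\s)=\sum k_j(s_j-\frac12)$. Define
\begin{equation}\label{eq:Z}
Z(\s;\ttt,\Psi)=\prod_{\alpha>0}L\bigl(1+2\alpha(\s),\Psi^{2\alpha}\bigr)
\sum_{\m}\frac{\Psi(\m)H(\m;\ttt)}{m_1^{s_1}\cdots m_r^{s_r}}
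\prod_i[t_i,m_i]_i .
\end{equation}
The group $W$ acts faithfully on $\C^r$ by
$\alpha(w\s)=(w^{-1}\alpha)(\s)$. Thus $\sigma_i$ replaces $s_i$ by
$1-s_i$, and $s_j$ by $s_j+s_i-\frac12$ for $j\sim i$.

\begin{theorem}\label{thm:global}
The series $Z(\s;\ttt,\Psi)$ converges when all $\Re s_j$ are large. It
continues meromorphically to $\C^r$, and is holomorphic off the
hyperplanes $(w\s)_j=1$, for $w\in W$ and $1\le j\le r$. Let $\vec Z$ be
the vector of these functions as $\Psi$ runs over the tuples of
characters modulo a fixed power of $2$ that is at least $8$. Then for
each $w\in W$ there is a meromorphic matrix $\Gamma_w$, built from the
equations \eqref{eq:FE}, with $\vec Z(\s)=\Gamma_w(\s)\vec Z(w\s)$.
\end{theorem}

\begin{remark}\label{rem:corr}
The series printed in \cite[\S6]{CFG} differs from \eqref{eq:Z} in three
ways. It has $\zeta$ in place of the $L$-functions, and it puts no
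condition on the numbering. In place of $[t_i,m_i]_i$ it has the Jacobi
symbol $(t_i^\#/\hat m_i)$, where $t_i^\#$ is the squarefree part of
$t_i$ and $\hat m_i$ is the part of $m_i$ prime to $t_i^\#$. For
quadratic $\Psi$ our $L$-functions are just $\zeta$ without its factor
at $2$. For $m_i$ prime to $t_i^\#$ the two symbols agree up to a
character modulo $4$, which can be absorbed in $\psi_i$.

The changes are needed even for trivial $\Psi$. For $A_1$ and $t_1=1$
the printed series is $\zeta(s)/(1+2^{-s})$, which has infinitely many
poles. Now remove the Euler factors at $2$, and take $A_2$ with
$\ttt=(3,1)$. By Example \ref{ex:A2}, the coefficient of $3^{-s_2}$ in
the printed series is
\[
L(s_1,\chi_{-4})\,\frac{(1+x)(1-x+3x^2)}{1-x},\qquad x=3^{-s_1},
\]
which again has infinitely many poles. The same function of $s_2$ is the
coefficient of $3^{-s_1-s_3}$ in the untwisted $A_3$ series when the
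middle node is numbered $2$. The last two failures come from the sign
$(-1/p)$, which is trivial over fields containing the fourth roots of
unity.
\end{remark}

We need two local facts. Expand $f=\sum c_\lambda z^\lambda$ in the
variables $z_j$.

\begin{lemma}\label{lem:slice}
\emph{(a)} There is a constant $A>0$, independent of $q\ge3$, such that
$|c_\lambda|\le q^{Ad(\lambda)}$.

\emph{(b)} Let $g(z_i)$ be the coefficient of $\prod_{j\ne i}z_j^{k_j}$
in $f$, and let $v=l_i+\sum_{j\sim i}k_j$. Put $Q(z)=(1-uz)g(z)$ if $v$
is even, and $Q=g$ if $v$ is odd. Then $Q$ is a polynomial, and
$Q(z)=z^{2\lfloor v/2\rfloor}Q(1/z)$.
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:S} along a reduced word. This shows that
$e^{-w\theta}S_we^\theta$ is a polynomial in the $b(\pm z_\alpha)$,
$\alpha\in\Phi(w^{-1})$, with coefficients independent of $q$. As
$|b|\le1$ on the unit disc, $f$ is holomorphic and bounded on the
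polydisc $|z_j|\le\frac12$, uniformly in $q$. Use Cauchy's estimate for
$\lambda\ne0$, and $c_0=1$.

(b) The identity is the equation $f=f|_\ell\sigma_i$ read on this
coefficient. Since $N$ is a polynomial, so is $(1-u^2z^2)g(z)$. Hence
the poles of $Q$ in $\C$ lie in $\{\pm1/u\}$. By the identity they also
lie in $\{0,\pm u\}$, so there are none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The symbols $[\ ,\ ]$ are unchanged by square factors, and the Euler
factor at $p$ of the product of $L$-functions in \eqref{eq:Z} is $1/D$
at $x_j=\psi_j(p)p^{-s_j}$. So multiplying out replaces $N$ by $f$:
\[
Z=\sum_\m\Psi(\m)\eta(\m)c(\m)\prod_jm_j^{1/2-s_j},\qquad
c(\m)=\prod_pc_{\lambda_p}(p),
\]
where $\eta(\m)$ is the product of all the symbols. Only finitely many
$\ell_p$ occur, so $|c(\m)|\le(m_1\cdots m_r)^A$ for some $A>0$. Put
$C=2A+5$. Then $Z$ converges absolutely on
$U=\{\s:\Re s_j>C\text{ for all }j\}$.

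\emph{The sum over one variable.} Fix $i$ and the $m_j$ with $j\ne i$.
Put $\psi=\psi_i$ and $n=t_i\prod_{j\sim i}m_j=n_0n_1^2$, with $n_0$
squarefree. Because of the colouring, $\eta(\m)$ is $[n,m_i]_i$ times a
sign independent of $m_i$. Let $\chi(m)$ be the Jacobi symbol $(n_0/m)$
if $i$ is black and $(m/n_0)$ if $i$ is white. Then $\chi(p)=[n,p]_i$
when $v_p(n)$ is even, and $\chi(p)=0$ otherwise. By Lemma
\ref{lem:slice}(b) with $v=v_p(n)$,
\begin{align*}
E(s,\psi)&:=\sum_{m_i}\psi(m_i)[n,m_i]_i\,c(\m)\,m_i^{1/2-s}\\
&\phantom{:}=L(s,\psi\chi)\prod_pQ_p\bigl(\psi(p)[n,p]_i\,p^{1/2-s}\bigr).
\end{align*}
Here $Q_p=1$ unless $p$ divides $M=t_i\prod_{j\neq i}m_j$.

On odd integers $\psi\chi$ agrees with the primitive character
$\phi=\psi'\cdot(\,\cdot\,/n_0)$, where $\psi'$ is the primitive
character inducing $\psi$ or $\psi\chi_{-4}$. The choice depends on
$n_0$ only modulo $4$. If $\psi'$ has conductor $k$, the Gauss sum of
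$\phi$ is
$\tau(\phi)=\psi'(n_0)(k/n_0)\tau(\psi')\sqrt{\chi_{-4}(n_0)n_0}$. So
$\phi(-1)$, $\phi(2)$ and $\tau(\phi)/(\psi(n_0)\sqrt{n_0})$ depend on
$n_0$ only modulo $8$, and $n_0\equiv n\pmod8$. The functional equation
of Dirichlet $L$-functions \cite[Ch.~9]{Dav} therefore reads
\[
L(s,\psi\chi)=\gamma_n(s)\,\psi(n_0)\,n_0^{1/2-s}L(1-s,\bar\psi\chi),
\]
where $\gamma_n$ depends only on $i$, $\psi$ and $n\bmod8$. The poles of
$\gamma_n$ come from $\Gamma(\frac{1-s}2)$ or $\Gamma(\frac{2-s}2)$ and
from $(1-\bar\phi(2)2^{s-1})^{-1}$, so it is holomorphic for $\Re s<1$.
Combining this with the symmetry of the $Q_p$, we obtain
\begin{equation}\label{eq:E}
E(s,\psi)=\gamma_n(s)\,\psi(n)\,n^{1/2-s}E(1-s,\bar\psi).
\end{equation}

\emph{One reflection.} On compact subsets of $\Re s\ge\frac12$, partial
summation gives $(s-1)L(s,\psi\chi)\ll M$. By Lemma \ref{lem:slice},
$Q_p$ has degree at most $v_p(M)$ and coefficients of size at most
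$2p^{2Av_p(M)}$. Hence $(s-1)E(s,\psi)\ll M^{2A+3}$ there. By
\eqref{eq:E}, $sE(s,\psi)\ll M^{2A+3}n^{1/2-\Re s}$ on compact subsets
of $\Re s\le\frac12$. Summing over the $m_j$, we find that $s_i(s_i-1)Z$
is holomorphic on the convex, $\sigma_i$-stable tube
\[
U_i=\{\s:\Re s_j>C\text{ and }\Re(\sigma_i\s)_j>C
\text{ for all }j\ne i\}\supset U.
\]
Expand $\gamma_n=\sum_\omega\hat\gamma_\omega\,\omega(n)$ in the
characters $\omega$ modulo $8$. Then \eqref{eq:E} gives, on $U_i$,
\begin{equation}\label{eq:FE}
Z(\s;\ttt,\Psi)=t_i^{1/2-s_i}\sum_\omega\hat\gamma_\omega(s_i)\,
(\omega\psi_i)(t_i)\,Z(\sigma_i\s;\ttt,\Psi_\omega),
\end{equation}
where $\Psi_\omega$ has $\bar\psi_i$ in place of $\psi_i$, and
$\omega\psi_i\psi_j$ in place of $\psi_j$ for $j\sim i$. Write this as
$\vec Z(\s)=\Gamma_i(\s)\vec Z(\sigma_i\s)$. The matrix $\Gamma_i$ is
holomorphic where $\Re\alpha_i(\s)<0$.

\emph{Continuation.} The polynomial
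$\Xi(\s)=\prod_{\alpha\in\Phi}(\alpha(\s)-\frac12)$ is $W$-invariant and
divisible by each $s_i(s_i-1)$. Its zeros are the hyperplanes in the
theorem. Let $\sigma_{i_1}\cdots\sigma_{i_\nu}$ be a reduced word for
the longest element of $W$. Put $w_k=\sigma_{i_1}\cdots\sigma_{i_k}$,
with $w_0=1$, and
\[
\beta_k=w_{k-1}\alpha_{i_k},\qquad V_k=w_{k-1}U_{i_k}=w_kU_{i_k}.
\]
Every positive root other than $\alpha_i$ has positive real part on
$U_i$. This is clear where $\Re s_i\ge\frac12$, and follows elsewhere on
applying $\sigma_i$. Consequently, on $V_k$ we have $\Re\beta_a<0$ for
$a<k$ and $\Re\beta_a>0$ for $a>k$. It follows that
\[
\Xi(\s)\,\Gamma_{i_1}(\s)\,\Gamma_{i_2}(w_1^{-1}\s)\cdots
\Gamma_{i_{k-1}}(w_{k-2}^{-1}\s)\,\vec Z(w_{k-1}^{-1}\s)
\]
is holomorphic on $V_k$. The sign of $\Re\beta_{k+1}$ shows that $V_k$
does not meet $V_{k'}$ for $k'\ge k+2$. On $V_k\cap V_{k+1}=w_kU$ the
two functions agree, by \eqref{eq:FE}. So $\Xi\vec Z$ continues
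holomorphically to the connected tube $\bigcup_kV_k$.

This tube contains $U$ and $w_\nu U=\{\s:\Re s_j<1-C\text{ for all }j\}$,
so its convex hull is $\C^r$. Bochner's theorem
\cite[Theorem 2.5.10]{Hor} states that a holomorphic function on a
connected open tube extends holomorphically to the convex hull. Hence
$\Xi\vec Z$ is entire. The equations \eqref{eq:FE} now hold on all of
$\C^r$ by the identity theorem, and composing them gives the functional
equation for each $w\in W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bax} R.~J. Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, 1982.

\bibitem{BBB} B.~Brubaker, V.~Buciumas, and D.~Bump, \emph{A Yang--Baxter
equation for metaplectic ice}, arXiv:1604.02206.

\bibitem{BBF} B.~Brubaker, D.~Bump, and S.~Friedberg, \emph{Twisted Weyl
group multiple Dirichlet series: the stable case}, in Eisenstein series
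and applications, Progr. Math. 258, Birkh\"auser, 2008.

\bibitem{CFG} G.~Chinta, S.~Friedberg, and P.~E. Gunnells, \emph{On the
$p$-parts of quadratic Weyl group multiple Dirichlet series},
arXiv:math/0612595. References are to the arXiv text.

\bibitem{CG1} G.~Chinta and P.~E. Gunnells, \emph{Weyl group multiple
Dirichlet series constructed from quadratic characters}, Invent. Math.
\textbf{167} (2007), 327--353.

\bibitem{CG2} G.~Chinta and P.~E. Gunnells, \emph{Constructing Weyl group
multiple Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010),
189--215.

\bibitem{CGP} G.~Chinta, P.~E. Gunnells, and A.~Pusk\'as,
\emph{Metaplectic Demazure operators and Whittaker functions},
arXiv:1408.5394.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, 2000.

\bibitem{DGH} A.~Diaconu, D.~Goldfeld, and J.~Hoffstein, \emph{Multiple
Dirichlet series and moments of zeta and $L$-functions}, Compositio Math.
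\textbf{139} (2003), 297--360.

\bibitem{DIPP} A.~Diaconu, B.~Ion, V.~Pa\c{s}ol, and A.~A. Popa,
\emph{Residues of quadratic Weyl group multiple Dirichlet series},
arXiv:2307.06223.

\bibitem{Fr} H.~Friedlander, \emph{On the $p$-parts of Weyl group multiple
Dirichlet series}, arXiv:1509.07400.

\bibitem{Hor} L.~H\"ormander, \emph{An introduction to complex analysis in
several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{McN} P.~J. McNamara, \emph{The metaplectic Casselman--Shalika
formula}, arXiv:1103.4653.

\bibitem{PW} A.~A. Popa and J.~Walsh, \emph{A decomposition of Weyl group
multiple Dirichlet series for symmetrizable Kac--Moody root systems},
arXiv:2607.11834.

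\bibitem{SSV} S.~Sahi, J.~V. Stokman, and V.~Venkateswaran,
\emph{Metaplectic representations of Hecke algebras, Weyl group actions,
and associated polynomials}, arXiv:1808.01069.

\end{thebibliography}

\end{document}
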